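\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\HHH}{{\mathbb H}^3}
\newcommand{\Rr}{{\mathbb R}}
\newcommand{\Cc}{{\mathbb C}}
\newcommand{\Dd}{{\mathbb D}}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\area}{area}

\begin{document}

\title[Injectivity Radius in $I$-Bundle Convex Cores]{A Short Proof of the Injectivity Radius Bound in Hyperbolic $I$-Bundle Convex Cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan proved the following case of a conjecture of McMullen: if a hyperbolic
3-manifold is homeomorphic to the interior of an $I$-bundle over a closed
surface $S$, then the injectivity radius on its convex core is bounded in terms
of $S$. We give a short proof, with the bound $\log|\chi(S)|+9$. The proof uses
no information about the geometry of the ends, and cusps need no separate
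treatment.
\end{abstract}

\maketitle

\section{Introduction}

A conjecture of McMullen \cite{bielefeld} predicts that the radius of a ball
embedded in the convex core $C(N)$ of a hyperbolic 3-manifold $N$ is bounded in
terms of the number of generators of $\pi_1(N)$. For $I$-bundles, Fan
(Thm 1.1, \cite{fan}) bounded the injectivity radius at every point of $C(N)$.
We give a short proof of that theorem, with an explicit constant:

\begin{theorem}\label{main}
Suppose that $M$ is an $I$-bundle over a closed hyperbolic surface $S$,
orientable or not, and that $N$ is a complete hyperbolic 3-manifold, with or
without cusps, homeomorphic to the interior of $M$. Then
\[
\inj_N(x)\le \log|\chi(S)|+9\qquad\text{for all } x\in C(N).
\]
\end{theorem}

Only the additive constant can be improved. In the Fuchsian manifold built from
the regular $4g$-gon, the injectivity radius at the center of the polygon is at
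least $\operatorname{arccosh}\cot(\pi/4g)\ge\log g$.

The case without cusps is due to Kerckhoff--Thurston \cite{kt}; see also Canary's
Filling Theorem \cite{canary1}. The method is to fill the convex core with
negatively curved surfaces. It rests on Bonahon's theorem \cite{bonahon}, and it
treats geometrically finite and degenerate ends separately. Fan reaches the
general case by an induction on accidental parabolics. Later, Bowditch
\cite{bowditch} bounded the radius of balls embedded in $C(N)$ in terms of the
topology of $N$ whenever $\pi_1(N)$ is finitely generated, and Biringer--Souto
\cite{bs} streamlined the filling theorems by developing a theory of minimizing
simplicial ruled surfaces.

We use none of these results, and we do not fill the convex core. The only
quantity we control on a surface is its area. Given $x\in C(N)$, we take a closed
geodesic passing near $x$. We pull one surface tight above it and one below it,
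and we join the two through surfaces of bounded area. If $\inj_N(x)$ is large,
then the geodesic is encircled near $x$ by a family of pairwise linked loops, so
large that each of our surfaces misses one of them. An incompressible surface
cannot separate linked curves. So the surfaces can never get from one side of the
family to the other, which is a contradiction. Apart from textbook geometry and
topology, we quote only the existence, uniqueness and continuity of harmonic maps.

Two of these steps adapt known ideas. Pulling a surface tight around a geodesic is
the shrinkwrapping of Calegari--Gabai \cite{cg}. Soma \cite{soma} did it with
ruled surfaces, and Biringer--Souto \cite{bs} did it, as we will, in a complete
metric on the complement of the geodesic. Perturbing the metric to make a geodesic
simple goes back to Canary \cite{canary2}. The interpolation through harmonic maps
is that of Hass--Thompson--Thurston \cite{htt}. Also, sweepouts of bounded area
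were used to limit embedded balls in closed manifolds by Bachman--Cooper--White
\cite{bcw}, and maps with linked fibers appear in Guth's work \cite{guth} on
hyperbolic 3-manifolds. Our contribution is the linking argument
(Lemmas \ref{linking} and \ref{hopf}), which makes an area bound sufficient and so
allows these tools to be combined directly.

Section 2 sets up notation and shows that linked curves lie on the same side of a
surface. Section 3 constructs the two surfaces, and Section 4 joins them. The main
theorem is proved in Section 5.

\section{Convex Cores and Cross-Sections}

In this section we fix notation and prove two elementary lemmas. Until the proof of
Theorem \ref{main} at the end of the paper, $S$ is a closed orientable surface of
genus $g\ge2$, and $N=\HHH/\Gamma$ is a hyperbolic 3-manifold with a fixed
homeomorphism $N\cong S\times\Rr$. Thus $\Gamma$ is a nonelementary subgroup of
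${\rm PSL}_2(\Cc)$. We write $\mu$ for the hyperbolic metric. In cylindrical
coordinates about a line in $\HHH$,
\begin{equation}\label{cyl}
\mu=dr^2+\sinh^2 r\,d\theta^2+\cosh^2 r\,dz^2 .
\end{equation}

The {\it convex core\/} $C(N)$ is the quotient by $\Gamma$ of the convex hull of
the limit set $\Lambda$. The {\it injectivity radius\/} $\inj_N(x)$ is the radius
of the largest embedded open ball about $x$; it is a 1-Lipschitz function of $x$.
We need just one property of the convex core.

\begin{lemma}\label{geodesic}
Every $x\in C(N)$ is within distance $1$ of a closed geodesic.
\end{lemma}

\begin{proof}
Lift $x$ to $\tilde x$ and choose $\xi\in\Lambda$. Some $\xi'\in\Lambda$ makes an
angle of at least $\pi/2$ with $\xi$ at $\tilde x$, since otherwise the convex hull
of the compact set $\Lambda$ would lie in a half-space missing $\tilde x$. The line
from $\xi$ to $\xi'$ passes within $\log(1+\sqrt2)<1$ of $\tilde x$. It is a limit
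of axes of loxodromic elements of $\Gamma$, because their pairs of fixed points are
dense in $\Lambda\times\Lambda$ (Prop V.E.5, Maskit \cite{maskit}).
\end{proof}

A {\it cross-section\/} is a map $f:S\to N$ homotopic to the inclusion of the level
$S\times\{0\}$. It induces an isomorphism of fundamental groups, so it lifts to a
proper equivariant map $F:\tilde S\to\HHH$, where $\tilde S$ is a plane. We always
denote this lift by the corresponding capital letter. Area is counted with
multiplicity. All chains, and all intersection, linking and winding numbers, are
taken mod $2$.

For $y\notin f(S)$, define the {\it side\/} $w_f(y)\in\{0,1\}$ to be the
intersection number of $f$ with a proper ray from $y$ out the upper end of
$S\times\Rr$. Every loop has intersection number zero with $f$, since $f$ is
homotopic to a level that misses the loop. Hence $w_f(y)$ is independent of the
ray, and:
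\begin{enumerate}
\item[(W1)] a path from $y$ to $y'$ has intersection number $w_f(y)+w_f(y')$ with $f$;
\item[(W2)] $w_f(y)$ is unchanged when $f$ and $y$ move continuously with $y\notin f(S)$;
\item[(W3)] if $f$ is a level, then $w_f=1$ below it and $w_f=0$ above it.
\end{enumerate}
We pull $w_f$ back to $\HHH-F(\tilde S)$, where (W1) holds with $F$ in place of
$f$. It is constant on any connected set $c$ that $F$ misses, and we write $w_f(c)$
for its value there.

\begin{lemma}\label{linking}
Let $c\subset\HHH$ be a smooth closed curve, and let $c'$ be a smooth closed curve
or properly embedded line, disjoint from $c$ and having odd linking number with it.
If $f$ is a smooth cross-section and $F$ misses $c\cup c'$, then $w_f(c)=w_f(c')$.
\end{lemma}

\begin{proof}
Span $c$ by a smooth map of a disk $P:D\to\HHH$ transverse to $F$ and to $c'$.
Since $F$ is proper and misses $c$, the set
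\[
Z=\{(p,s)\in D\times\tilde S: P(p)=F(s)\}
\]
is a closed 1-manifold. It maps to $\HHH$ through either factor, and we compute the
linking number of the resulting cycle with $c'$ in two ways.

The image of $Z$ in the plane $\tilde S$ bounds a compact 2-chain, and $F$ maps
this chain into $\HHH-c'$. So the linking number is $0$.

The image of $Z$ in $D$ also bounds a 2-chain. Using this chain, the linking number
is the sum over $p\in P^{-1}(c')$ of the winding number of $Z$ about $p$. That
winding number counts the crossings of $Z$ with a generic arc from $p$ to
$\partial D$. These correspond to the crossings of $F$ with the image of the arc,
which is a path from $c'$ to $c$. By (W1), each term of the sum is
$w_f(c)+w_f(c')$. The number of terms is odd, so $w_f(c)+w_f(c')=0$.
\end{proof}

\section{Surfaces Wrapped Around a Geodesic}

In this section we find cross-sections of bounded area on both sides of a given
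closed geodesic, after perturbing the geodesic slightly.

\subsection{Ruled Surfaces}

We begin with the standard area bound for ruled triangles, in the form we need.

\begin{lemma}\label{ruled}
Let $X$ be a complete Riemannian manifold of nonpositive curvature, and let $W$ be
a closed subset on which all sectional curvatures are at most $-\kappa<0$. Then
every map $S\to X$ is homotopic to a Lipschitz map whose area in $W$ is at most
$(4g-2)\pi/\kappa$.
\end{lemma}

\begin{proof}
Cut $S$ into a $4g$-gon, and cut this into $4g-2$ triangles. Working equivariantly
in the universal covers, replace each edge by the geodesic with the same endpoints.
Replace each triangle by the geodesic cone from one of its vertices $v$ to the
opposite side $c$. The new map is Lipschitz, and it is homotopic to the old one
along geodesics. It suffices to show that $\int(-K)\le\pi$ over each cone, where
$K$ is the sectional curvature of $X$ along the tangent plane.

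We may assume that the cone does not lie in a line. Parametrize $c$ by arclength
$s$ and put $L(s)=d(v,c(s))$, so that $|L'|<1$. Let $t\mapsto\sigma(s,t)$ be the
unit speed geodesic from $v$ to $c(s)$. Then $J=\partial_s\sigma$ is a normal
Jacobi field vanishing at $t=0$, and the area element is $j\,dt\,ds$, where
$j=|J|$. The Jacobi equation gives $j_{tt}\ge -Kj$, and $j_t\ge0$ at $t=0$. At
$t=L$ we have $j=\sqrt{1-L'^2}$, and the second variation formula gives
$L''=jj_t$. Hence
\[
\int_0^{L}(-K)\,j\,dt\ \le\ j_t\big|_{t=L}\ =\ \frac{L''}{\sqrt{1-L'^2}}\ =\ (\arcsin L')'.
\]
The integral of the right side with respect to $s$ is at most $\pi$.
\end{proof}

\subsection{Drilling a Geodesic}

We will apply Lemma \ref{ruled} to the complement of a closed geodesic, so we first
make the geodesic simple.

\begin{lemma}\label{simple}
Let $\gamma$ be a primitive closed geodesic in $N$. There exist a smooth simple
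closed curve $\gamma'$, arbitrarily close to $\gamma$ as a parametrized loop, and a
metric $\mu'$, arbitrarily $C^2$-close to $\mu$ and equal to it outside a fixed
ball, such that $\gamma'$ is a $\mu'$-geodesic and $\mu'$ is hyperbolic near
$\gamma'$.
\end{lemma}

\begin{proof}
Almost every line in $\HHH$ injects into $N$. Indeed, if the line with endpoints
$a,b\in\Cc$ meets its translate by $h\in\Gamma-\{1\}$, then $a,b,ha,hb$ lie on a
circle, so the cross-ratio
\[
\frac{(a-b)(ha-hb)}{(a-ha)(b-hb)}
\]
is real wherever it is defined. This rational function of $(a,b)$ vanishes on the
diagonal but not identically. It is therefore real only on a set of measure zero,
and $\Gamma$ is countable.

Let $\ell$ be a lift of $\gamma$, and let $\alpha$ generate its stabilizer. Choose
an isometry $\beta$ close to the identity such that $\beta\ell$ injects into $N$.
Since $\gamma$ has finitely many self-intersections, there is an embedded closed
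ball $B$, of some radius $3s$, which $\gamma$ crosses only once, along a diameter.
Identify $B$ with a lift centered at the point $z=0$ of $\ell$, where $z$ increases
in the direction in which $\alpha$ translates. The segment of $\beta\ell$ from $B$
to $\alpha B$ projects to an embedded geodesic arc. This arc leaves $B$ along
$\beta\ell$, follows $\gamma$ once around, and returns along
$\alpha^{-1}\beta\alpha\,\ell$.

Using a fixed cutoff function, choose an embedding $\phi$ of a neighborhood of $B$
that equals $\alpha^{-1}\beta\alpha$ for $z\le -s$, equals $\beta$ for $z\ge s$, and
tends smoothly to the identity as $\beta$ does. Let $\gamma'$ follow $\phi(\ell)$
through $B$ and the geodesic arc elsewhere. For $\beta$ close to the identity,
$\gamma'$ is simple. Fix a function $\psi$, supported in the interior of $B$, that
equals $1$ on the concentric ball of radius $2s$, and put
\[
\mu'=\mu+\psi\,(\phi_*\mu-\mu).
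\]
Near each point of $\gamma'\cap B$, either $\psi=1$ or $\phi_*\mu=\mu$. So
$\mu'=\phi_*\mu$ there, and $\mu'=\mu$ near the rest of $\gamma'$. Thus $\gamma'$ is
a geodesic with a hyperbolic neighborhood. As $\beta$ tends to the identity,
$\gamma'\to\gamma$ and $\mu'\to\mu$.
\end{proof}

\begin{lemma}\label{wrap}
Let $\ell\subset\HHH$ be a lift of a closed geodesic. There exist smooth
cross-sections $f_0,f_1$ of area less than $8\pi g$, and a smooth properly embedded
line $\ell'$, properly homotopic to $\ell$ within the $1$-neighborhood of $\ell$,
such that $F_i$ misses $\ell'$ and $w_{f_i}(\ell')=i$ for $i=0,1$.
\end{lemma}

\begin{proof}
Fix $\lambda>1$ with $2\lambda^2(4g-2)\pi<8\pi g$. Apply Lemma \ref{simple} to the
primitive geodesic covered by $\ell$. We may assume that $\mu\le\lambda\mu'$, that
$\mu'$ has curvature at most $-1/\lambda$, and that $\gamma'$ has a lift $\ell'$
properly homotopic to $\ell$ within its $1$-neighborhood. For small $\epsilon$, the
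tube $\{r<2\epsilon\}$ about $\gamma'$ is embedded, and on it $\mu'$ has the local
form (\ref{cyl}).

Choose a smooth convex function $r:(-\infty,2\epsilon)\to(0,2\epsilon)$ with
positive derivative, such that $r(t)=t$ for $t\ge\epsilon$ and $r(t)\to0$ as
$t\to-\infty$. On the tube minus $\gamma'$, replace $dr^2$ by $dt^2$. The metric
there becomes
\[
dt^2+a(t)^2d\theta^2+b(t)^2dz^2,\qquad a=\sinh r(t),\quad b=\cosh r(t).
\]
Its curvature operator is diagonal, with sectional curvatures $-a''/a$, $-b''/b$
and $-a'b'/ab$ on the coordinate planes. These are nonpositive, since $a$ and $b$
are convex and increasing. We obtain a complete metric of nonpositive curvature on
$X=N-\gamma'$ that equals $\mu'$ on the complement $W$ of the tube
$\{r<\epsilon\}$.

Fix $i$. By (W3), some level of $S\times\Rr$ misses $\gamma'$ and has $w=i$ on
$\gamma'$. By Lemma \ref{ruled}, this level is homotopic in $X$ to a Lipschitz map
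$f$ whose $\mu'$-area in $W$ is at most $\lambda(4g-2)\pi$.

The $\mu'$-area of $f$ in $\{r<\epsilon\}$ is finite, and we remove it by shrinking
the tube. For small $\eta>0$, take a diffeomorphism $\varphi$ of $[0,2\epsilon]$
with $\varphi(r)=\eta r$ on $[0,\epsilon]$ and $\varphi(r)=r$ near $2\epsilon$, such
that $\varphi(r)\le r$ and $\varphi'\le2$ throughout. The radial map
$r\mapsto\varphi(r)$ extends by the identity to a diffeomorphism $\Phi$ of $X$
homotopic to the identity. By (\ref{cyl}), $\Phi$ multiplies $\mu'$-area by at most
$2$ on $W$, and by at most $\eta$ on $\{r<\epsilon\}$. So for small $\eta$, the
$\mu$-area of $\Phi\circ f$ is less than $8\pi g$.

Finally, a Lipschitz map is a limit of smooth maps, uniformly and in $W^{1,2}$, and
area is continuous under such limits. Let $f_i$ be a close smooth approximation to
$\Phi\circ f$. All of the homotopies took place in $X$, so $w_{f_i}=i$ on $\gamma'$
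by (W2).
\end{proof}

\section{Continuous Families of Surfaces of Bounded Area}

In this section we join any two cross-sections of bounded area without losing the
bound. The argument follows Hass--Thompson--Thurston (Sec 5, \cite{htt}).

For a Riemannian metric $\tau$ on $S$, the {\it energy\/} of a smooth map
$f:S\to N$ is $E_\tau(f)=\frac12\int_S|df|^2\,dA_\tau$. It depends only on the
conformal class of $\tau$, and $\area(f)\le E_\tau(f)$. The critical points of
$E_\tau$ are the {\it harmonic\/} maps.

\begin{theorem}\label{harmonic}
{\rm (Donaldson \cite{donaldson}, Hartman \cite{hartman}, Eells--Lemaire
\cite{el})} For each smooth metric $\tau$ on $S$, there is exactly one harmonic
cross-section $u_\tau$. Along a smooth path of metrics, $u_\tau$ varies continuously
in the uniform topology.
\end{theorem}

Existence holds because $\Gamma$ fixes no point at infinity \cite{donaldson}, and
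uniqueness because $N$ is negatively curved and $\Gamma$ preserves no line
\cite{hartman}. Continuity is the implicit function theorem (Thm 3.1, \cite{el}),
which is local in the target and applies when the second variation of energy is
nondegenerate. This condition holds here. A nonzero field in the kernel would be
parallel and would span a line containing the image of $du_\tau$ at each point, so
the lift of $u_\tau$ would map into a geodesic.

The following bound is well known (Thm 3.2, Minsky \cite{minsky}). We include a
proof.

\begin{lemma}\label{area}
For every $\tau$, $\area(u_\tau)\le4\pi(g-1)$.
\end{lemma}

\begin{proof}
By conformal invariance, we may take $\tau$ to be hyperbolic. For $\epsilon>0$, the
graph $(u_\tau,{\rm id}):(S,\tau)\to N\times(S,\epsilon\tau)$ is a harmonic
immersion. Each normal component of its second fundamental form has trace zero with
respect to $\tau$, and so has nonpositive determinant. By the Gauss equation, the
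curvature of the induced metric is at most the ambient sectional curvature. This in
turn is at most $-(J/J_\epsilon)^2$, where $J$ and $J_\epsilon$ are the area
densities of $u_\tau$ and of the graph. The Gauss--Bonnet Theorem gives
$\int_S J^2/J_\epsilon\,dA_\tau\le4\pi(g-1)$. Now let $\epsilon\to0$, so that
$J_\epsilon$ decreases to $J$.
\end{proof}

\begin{lemma}\label{family}
Any two smooth cross-sections $f_0,f_1$ of area less than $8\pi g$ are joined by a
continuous family of smooth cross-sections of area less than $8\pi g$.
\end{lemma}

\begin{proof}
Fix a metric $\sigma$ on $S$, and put $\tau_i=f_i^*\mu+\epsilon\sigma$, with
$\epsilon$ so small that $\area(S,\tau_i)<8\pi g$. Then $f_i$ is 1-Lipschitz for
$\tau_i$, so $E_{\tau_i}(f_i)<8\pi g$.

Join $u_{\tau_i}$ to $f_i$ by the homotopy along constant speed geodesics. The
derivative of this homotopy in a fixed direction on $S$ is a Jacobi field, whose
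squared norm is convex in time. So $E_{\tau_i}$ is convex along the homotopy. Its
derivative vanishes at the harmonic end, so it never exceeds $E_{\tau_i}(f_i)$.
Hence every map in the homotopy has area less than $8\pi g$.

It remains to join $u_{\tau_0}$ to $u_{\tau_1}$. By Theorem \ref{harmonic} and
Lemma \ref{area}, the harmonic cross-sections for the metrics
$(1-t)\tau_0+t\tau_1$ do this.
\end{proof}

\section{Bounds for Closed Surface Groups}

We first show that a large embedded ball contains a family of linked loops that no
cross-section of bounded area can block. Define $\rho$ by $\sinh(\rho-1)=12g$, and
let $\Dd\subset\Cc$ be the open unit disk.

\begin{lemma}\label{hopf}
Let $\ell\subset\HHH$ be a line through a point $o$ whose image in $N$ has
injectivity radius at least $\rho+2$. Then there are disjoint smooth closed curves
$c_a$, $a\in\Dd$, outside the $1$-neighborhood of $\ell$, such that:
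\begin{enumerate}
\item each $c_a$ has odd linking number with $\ell$ and with every other $c_b$, and
\item if $f$ is a smooth cross-section of area less than $8\pi g$, then $F$ misses
some $c_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use cylindrical coordinates about $\ell$, with $o$ at $r=z=0$. Consider the solid
torus $V=\{(r-\rho)^2+z^2<1\}$ and the map
\[
H:V\to\Dd,\qquad H(r,\theta,z)=e^{-i\theta}(r-\rho+iz).
\]
Let $c_a=H^{-1}(a)$. This is the curve $r-\rho+iz=ae^{i\theta}$, which goes once
around $\ell$ in the region $r>\rho-1>1$. The circle $c_0$ bounds the disk
$\{z=0,\ r\le\rho\}$, and every other $c_a$ crosses this disk exactly once,
transversely. Since the space of pairs of distinct points of $\Dd$ is connected, any
two of the curves have odd linking number. This proves (1).

The Euclidean area form on $\Dd$ pulls back to
\[
\omega=dr\wedge dz-\big((r-\rho)\,dr+z\,dz\big)\wedge d\theta .
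\]
By (\ref{cyl}), at every point of $V$,
\[
|\omega|^2=\frac1{\cosh^2r}+\frac{(r-\rho)^2}{\sinh^2r}+\frac{z^2}{\sinh^2r\cosh^2r}
\le\frac{2}{\sinh^2r}<\frac1{(8g)^2}.
\]
The torus $V$ lies within distance $\rho+2$ of $o$, so it injects into $N$. Hence
$F^{-1}(V)$ injects into $S$, and the area of $F$ in $V$ is less than $8\pi g$. The
image of $H\circ F$ therefore has measure less than $8\pi g/8g=\pi$. So it omits
some $a\in\Dd$, which proves (2).
\end{proof}

\begin{theorem}\label{product}
Let $S$ be a closed orientable surface of genus $g\ge2$, and let $N$ be a complete
hyperbolic 3-manifold homeomorphic to $S\times\Rr$. Then $\inj_N(x)\le\log(25g)+4$
for all $x\in C(N)$.
\end{theorem}

\begin{proof}
Since $\rho+3\le\log(25g)+4$, it suffices to rule out $\inj_N(x)\ge\rho+3$. Suppose
that this holds. By Lemma \ref{geodesic}, some closed geodesic contains a point of
injectivity radius at least $\rho+2$. Lift the geodesic and the point to $\ell$ and
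$o$, and let $\{c_a\}$ be the curves of Lemma \ref{hopf}. Take $f_0$, $f_1$ and
$\ell'$ from Lemma \ref{wrap}. By Lemma \ref{family}, $f_0$ and $f_1$ are joined by
a continuous family $f_t$, $0\le t\le 1$, of smooth cross-sections of area less than
$8\pi g$.

For each $t$, the map $F_t$ misses at least one $c_a$. The curves that it misses are
pairwise linked, so by Lemma \ref{linking} they all have the same side. Call this
side $w(t)$. If $F_t$ misses the compact curve $c_a$, then so does $F_{t'}$ for $t'$
near $t$. By (W2), $w(t)$ is locally constant, and so $w(0)=w(1)$.

On the other hand, every $c_a$ has odd linking number with $\ell'$, since $\ell'$ is
properly homotopic to $\ell$ in the complement of $c_a$. For $i=0,1$, Lemma
\ref{linking} gives $w(i)=w_{f_i}(\ell')=i$. This is a contradiction.
\end{proof}

Twisted bundles and non-orientable surfaces are handled by passing to a cover.

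\begin{proof}[Proof of Theorem \ref{main}]
The orientation characters of $S$ and of the bundle are both trivial on a subgroup
of $\pi_1(S)$ of index at most $4$. The corresponding cover $\hat N$ of $N$ is
homeomorphic to $\hat S\times\Rr$, where $\hat S$ is orientable of genus
$g\le2|\chi(S)|+1\le3|\chi(S)|$. A subgroup of finite index has the same limit set,
so every $x\in C(N)$ lifts to a point $\hat x\in C(\hat N)$. Embedded balls lift to
embedded balls, so by Theorem \ref{product},
\[
\inj_N(x)\le\inj_{\hat N}(\hat x)\le\log(75|\chi(S)|)+4<\log|\chi(S)|+9.\qedhere
\]
\end{proof}

Fan's induction passes through an analogous statement for punctured surfaces
(Thm 5.2, \cite{fan}). The proof above does not need that statement, and we have not
reproved it.

\begin{thebibliography}{BCW}

\bibitem[BCW]{bcw} D.\ Bachman, D.\ Cooper, and M.E.\ White, ``Large embedded balls
and Heegaard genus in negative curvature,'' {\it Algebr.\ Geom.\ Topol.\/}
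{\bf 4}(2004), 31--47.

\bibitem[Bi]{bielefeld} B.\ Bielefeld (ed.), ``Conformal dynamics problem list,''
Institute for Mathematical Sciences, Stony Brook, preprint, 1990.

\bibitem[BS]{bs} I.\ Biringer and J.\ Souto, ``Thick hyperbolic 3-manifolds with
bounded rank,'' arXiv:1708.01774.

\bibitem[Bon]{bonahon} F.\ Bonahon, ``Bouts des vari\'et\'es hyperboliques de
dimension 3,'' {\it Ann.\ of Math.\/} {\bf 124}(1986), 71--158.

\bibitem[Bow]{bowditch} B.H.\ Bowditch, ``An upper bound for injectivity radii in
convex cores,'' {\it Groups Geom.\ Dyn.\/} {\bf 7}(2013), 109--126.

\bibitem[CG]{cg} D.\ Calegari and D.\ Gabai, ``Shrinkwrapping and the taming of
hyperbolic 3-manifolds,'' {\it J.\ Amer.\ Math.\ Soc.\/} {\bf 19}(2006), 385--446.

\bibitem[C1]{canary1} R.D.\ Canary, ``A covering theorem for hyperbolic 3-manifolds
and its applications,'' {\it Topology\/} {\bf 35}(1996), 751--778.

\bibitem[C2]{canary2} R.D.\ Canary, ``Ends of hyperbolic 3-manifolds,''
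{\it J.\ Amer.\ Math.\ Soc.\/} {\bf 6}(1993), 1--35.

\bibitem[D]{donaldson} S.K.\ Donaldson, ``Twisted harmonic maps and the self-duality
equations,'' {\it Proc.\ London Math.\ Soc.\/} {\bf 55}(1987), 127--131.

\bibitem[EL]{el} J.\ Eells and L.\ Lemaire, ``Deformations of metrics and associated
harmonic maps,'' {\it Proc.\ Indian Acad.\ Sci.\ Math.\ Sci.\/} {\bf 90}(1981),
33--45.

\bibitem[F]{fan} C.E.\ Fan, ``Injectivity radius bounds in hyperbolic $I$-bundle
convex cores,'' arXiv:math/9907052.

\bibitem[G]{guth} L.\ Guth, ``The Hopf invariant and simplex straightening,''
arXiv:0709.1247.

\bibitem[H]{hartman} P.\ Hartman, ``On homotopic harmonic maps,''
{\it Canad.\ J.\ Math.\/} {\bf 19}(1967), 673--687.

\bibitem[HTT]{htt} J.\ Hass, A.\ Thompson, and W.\ Thurston, ``Stabilization of
Heegaard splittings,'' {\it Geom.\ Topol.\/} {\bf 13}(2009), 2029--2050.

\bibitem[KT]{kt} S.P.\ Kerckhoff and W.P.\ Thurston, ``Non-continuity of the action
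of the modular group at Bers' boundary of Teichm\"uller space,''
{\it Invent.\ Math.\/} {\bf 100}(1990), 25--47.

\bibitem[Ma]{maskit} B.\ Maskit, {\it Kleinian Groups\/}, Springer-Verlag, 1988.

\bibitem[Mi]{minsky} Y.N.\ Minsky, ``Harmonic maps into hyperbolic 3-manifolds,''
{\it Trans.\ Amer.\ Math.\ Soc.\/} {\bf 332}(1992), 607--632.

\bibitem[S]{soma} T.\ Soma, ``Existence of ruled wrappings in hyperbolic
3-manifolds,'' {\it Geom.\ Topol.\/} {\bf 10}(2006), 1173--1184.

\end{thebibliography}

\end{document}
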